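\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vspan}{span}

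\title[Two-parameter scaling for two-well problems]{On the Joint Scaling in Surface Energy and Volume Fraction for Higher Order Two-Well Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the minimal energy of the compatible $\A$-free two-well problem depends jointly on the surface energy parameter $\epsilon$ and on the volume fraction $\theta$ of the minority phase. For symmetrized derivatives it is comparable to $\min\{\theta^2,\theta^{2/(2L+1)}\epsilon^{2L/(2L+1)}\}$, uniformly in both parameters. This holds for every tensor order, dimension, bounded Lipschitz domain and pair of compatible wells. Other operators show intermediate regimes and logarithmic corrections. We determine these up to constants for first order constant rank operators and for the higher order divergence with monomial wells. We determine them up to a factor $\theta^{o(1)}$ for all constant rank operators in three dimensions and all those of second order. For every constant rank operator we find the optimal power of $\theta$ in the limit $\epsilon\to0$ and the exponent of the threshold at which microstructure appears.
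\end{abstract}

\maketitle

\section{Introduction}

This article aims at scaling laws for higher order two-well problems which hold in the whole parameter range. We show that the dependence on the volume fraction is governed by the \emph{linear subspaces} on which the symbol vanishes, and by the multiplicity with which it vanishes on them.

\subsection{The compatible two-well problem}
Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Let $\A(D)=\sum_{|\alpha|=m}A_\alpha\partial^\alpha$, $m\geq 1$, have constant real matrix coefficients and act on $\R^n$-valued fields. Its symbol is $\bA(\xi)=\sum_{|\alpha|=m}A_\alpha\xi^\alpha$. The operator has \emph{constant rank} if the rank of $\bA(\xi)$ is the same for all $\xi\in\R^d\setminus\{0\}$. For wells $A,B\in\R^n$ put
\[
a:=A-B,\qquad P(\xi):=\bA(\xi)a .
\]
We always assume that $P$ has a zero in $\R^d\setminus\{0\}$ and that $P\not\equiv0$. In the notation of \cite{RRTT} this is the condition $a\in\Lambda_\A\setminus I_\A$. For $\lambda\in(0,1)$ let $F_\lambda=\lambda A+(1-\lambda)B$, and let $\mathcal D_{F_\lambda}$ consist of all $u\in L^2_{loc}(\R^d;\R^n)$ with $\A(D)u=0$ in $\R^d$ and $u=F_\lambda$ outside $\overline\Omega$. We study
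\[
E_\epsilon(\chi):=\inf_{u\in\mathcal D_{F_\lambda}}\int_\Omega|u-\chi|^2dx+\epsilon\int_\Omega|\nabla\chi|,
\qquad
\E(\epsilon,\lambda):=\inf_{\chi\in BV(\Omega;\{A,B\})}E_\epsilon(\chi),
\]
and write $\theta:=\min\{\lambda,1-\lambda\}$.

Our starting point is the work of Rai\c{t}\u{a}, R\"uland, Tissot and Tribuzio \cite[Theorems 2 and 3]{RRTT}, who proved
\begin{equation}\label{eq:old}
\E(\epsilon,\lambda)\ge c\,\theta^2\epsilon^{\frac{2L}{2L+1}}\qquad\text{for }\epsilon<\epsilon_0(\lambda).
\end{equation}
They assume that $\{P=0\}$ is a finite union of linear spaces and that $|P|\ge c\dist(\cdot,\{P=0\})^L$ on the unit sphere. They obtain a matching upper bound for symmetrized derivatives and for the higher order divergence when $\Omega=(0,1)^2$, $\lambda=\frac12$ and $a$ is a monomial tensor. We address two questions raised by \eqref{eq:old}.
\begin{itemize}
\item[(Q1)] Which function of $\theta$ is the optimal prefactor in \eqref{eq:old}?
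\item[(Q2)] How does $\E$ behave when $\epsilon$ is not small in terms of $\lambda$?
\end{itemize}

\subsection{Scaling results for generalized symmetrized gradients}
The model operator of \cite{RRTT} is the Saint-Venant operator on symmetric $m$-tensors, whose compactly supported solutions are symmetrized derivatives. Its symbol is
\begin{equation}\label{eq:SV}
[\bA(\xi)M]_{i_1j_1\dots i_mj_m}=2^{-m}M(\xi_{j_1}e_{i_1}-\xi_{i_1}e_{j_1},\dots,\xi_{j_m}e_{i_m}-\xi_{i_m}e_{j_m}).
\end{equation}
For this operator we answer both questions completely.

\begin{thm}[Symmetrized derivative]\label{thm:SV}
Let $d\ge2$, $m\ge1$, let $\A(D)$ be given by \eqref{eq:SV}, and let $a\neq0$ be any element of its wave cone. Let $L$ be the largest multiplicity of a real linear factor of the polynomial $z\mapsto a(z,\dots,z)$. There is $C=C(d,m,a,\Omega)$ such that for all $\epsilon>0$ and all $\lambda\in(0,1)$
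\[
C^{-1}\min\Big\{\theta^2,\ \theta^{\frac2{2L+1}}\epsilon^{\frac{2L}{2L+1}}\Big\}
\le\E(\epsilon,\lambda)\le
C\min\Big\{\theta^2,\ \theta^{\frac2{2L+1}}\epsilon^{\frac{2L}{2L+1}}\Big\}.
\]
\end{thm}

For $a=e_1^{\odot l_1}\odot\dots\odot e_d^{\odot l_d}$ one has $L=\max_jl_j$, so this contains \cite[Theorem 2]{RRTT}. The prefactor $\theta^2$ in \eqref{eq:old} improves to $\theta^{2/(2L+1)}$, and the resulting power law holds precisely for $\epsilon\lesssim\theta^2$.

\subsection{Scaling results for general operators}
For $\xi\in\R^d\setminus\{0\}$ let $\ord(\xi):=\min\{|\alpha|:\partial^\alpha P(\xi)\ne0\}\le m$. This function is upper semicontinuous and constant on lines through the origin.

\begin{defi}[Multiplicity sequences]
A \emph{multiplicity sequence} is a tuple $\ell$ of integers $\ell_1\ge\dots\ge\ell_d=0$ with $\ell_1\ge1$. With $W,Z$ ranging over linear subspaces of $\R^d$, define two such sequences $\bL$ and $\bL^*$ by
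\[
L_j:=\max_{\dim W=j}\ \min_{\xi\in W\setminus\{0\}}\ord(\xi),\qquad
L_j^*:=\min_{\dim Z=d-j+1}\ \max_{\xi\in Z\setminus\{0\}}\ord(\xi).
\]
Let $\F$ be the finite set of multiplicity sequences $\ell$ for which there is a flag $W_1\subset\dots\subset W_d$, $\dim W_j=j$, with $\ord\ge\ell_j$ on $W_j\setminus\{0\}$ for every $j$.
\end{defi}

Since $W\cap Z\neq\{0\}$ above, we have $\ell_j\le L_j\le L_j^*$ for $\ell\in\F$. From now on $L:=L_1=L_1^*=\max\ord$. With a multiplicity sequence $\ell$ we associate $\kappa:=\max\{j:2\ell_j\ge j\}\le d-1$, $\beta_0:=0$, and
\begin{equation}\label{eq:T}
\beta_j:=1-\prod_{i=1}^j\frac{2\ell_i-i}{2\ell_i-i+1},\qquad
T_j:=\Big(\frac{\epsilon}{\theta^{1+1/j}}\Big)^{\frac j{j+\beta_j}},\qquad 1\le j\le\kappa .
\end{equation}
We call $\ell$ \emph{critical} if $2\ell_\kappa=\kappa>2\ell_{\kappa+1}$. Put $H:=1+\log_+(T_{\kappa-1}/T_\kappa)$ if $\ell$ is critical and $H:=1$ otherwise, and set
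\[
\T_\ell:=\min\big\{T_1,\dots,T_{\kappa-1},\,H^{\frac1{\kappa+1}}T_\kappa\big\}.
\]

\begin{thm}[General operators]\label{thm:gen}
Let $\eta\in(0,1)$. The following bounds hold for all $\epsilon>0$ and $\lambda\in(0,1)$. The constants are positive and depend only on $\A(D),a,\Omega$ and, in the case of $c_\eta$, on $\eta$.
\begin{enumerate}
\item[(i)] $\E(\epsilon,\lambda)\ge c\,\theta^2\min\{1,\T_{\bL^*}\}$.
\item[(ii)] $\E(\epsilon,\lambda)\ge c_\eta\theta^2\min\{1,\theta^\eta\T_{\bL}\}$.
\item[(iii)] If $d=3$, then $\E(\epsilon,\lambda)\ge c_\eta\theta^2\min\{1,\theta^\eta\min_{\ell\in\F}\T_\ell\}$.
\item[(iv)] If $\A(D)$ has constant rank, then $\E(\epsilon,\lambda)\le C\theta^2\min\{1,\min_{\ell\in\F}\T_\ell\}$.
\end{enumerate}
\end{thm}

Thus (iv) is sharp up to constants whenever $\bL=\bL^*\in\F$. It is sharp up to $\theta^{o(1)}$ if $d=3$ or $\bL\in\F$, and the latter always holds for $m\le2$. By Lemma~\ref{lem:examples}, the following laws hold up to constants for all $\epsilon$ and $\lambda$.
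\begin{itemize}
\item Every constant rank operator in the plane obeys the law of Theorem~\ref{thm:SV}.
\item For first order constant rank operators, $\E\sim\min\{\theta^2,\Theta\epsilon^{2/3}\}$. Here $\Theta$ equals $\theta^{2/3}$, $\theta|\log\theta|^{1/3}$ or $\theta$ according as $\dim\{P=0\}$ is $1$, $2$ or at least $3$.
\item For the $m$-th order divergence and $a=v\otimes e_1^{\odot l_1}\odot\dots\odot e_d^{\odot l_d}$ with $v\neq0$ and $l_1\le\dots\le l_d$, we have $\E\sim\theta^2\min\{1,\T_\ell\}$ with $\ell_j=l_{j+1}+\dots+l_d$. For example, $d=3$ and $l=(1,1,1)$ give three regimes:
\[
\E(\epsilon,\lambda)\sim\min\Big\{\theta^2,\ \theta\epsilon^{\frac23}\log^{\frac13}\Big(2+\frac{\epsilon^2}{\theta^9}\Big),\ \theta^{\frac25}\epsilon^{\frac45}\Big\}.
\]
In the middle regime our construction consists of needles arranged in sheets.
\end{itemize}

At the two ends of the phase diagram, the exponents match for all constant rank operators.

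\begin{cor}[Prefactor and threshold]\label{cor:ends}
Let $\A(D)$ have constant rank.
\begin{enumerate}
\item[(a)] Let $k$ be the largest dimension of a linear space on which $\ord=L$, and let
\[
\Theta:=\theta^{1-\frac{2L-k}{k(2L+1)}}\ \text{ if }k<2L,\qquad
\Theta:=\theta|\log\theta|^{\frac1{2L+1}}\ \text{ if }k=2L,\qquad
\Theta:=\theta\ \text{ if }k>2L .
\]
Then for every $\eta>0$, with constants independent of $\lambda$,
\[
c_\eta\theta^\eta\,\Theta\le\liminf_{\epsilon\to0}\epsilon^{-\frac{2L}{2L+1}}\E(\epsilon,\lambda)
\le\limsup_{\epsilon\to0}\epsilon^{-\frac{2L}{2L+1}}\E(\epsilon,\lambda)\le C\,\Theta .
\]
One can take $\eta=0$ if $d\le3$, or $k>2L$, or $L^*_{k+1}<L$.
\item[(b)] Let $\kappa=\max\{j:2L_j\ge j\}$, $\epsilon=\theta^\alpha$ and $\theta\to0$. Then $\E\sim\theta^2$ if $\alpha<1+\frac1\kappa$, and $\E=o(\theta^2)$ if $\alpha>1+\frac1\kappa$.
\end{enumerate}
\end{cor}

The lower bounds need neither constant rank nor any hypothesis on $\{P=0\}$. They contain \eqref{eq:old}, because the exponent there is at least $\max\ord$. To see this, approach a zero of maximal multiplicity from a direction outside the finitely many linear spaces.

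Two points remain open for constant rank operators. We do not know whether the factor $\theta^\eta$ can always be removed. Also, if $d\ge4$ and $\bL\notin\F$, our bounds need not match in the intermediate regimes.

\subsection{Relation to the literature}
The exponents $\frac23$ and $\frac45$ go back to \cite{KM} and \cite{CC}. The $\A$-free formulation is from \cite{RRT,RRTT}, and incompatible data are treated in \cite{PF}. Conti and Misiats \cite{CM} determine the exponent of $\epsilon$ for linear elasticity, which is the case $m=2$ of \eqref{eq:SV}, in all bounded Lipschitz domains and dimensions. Like ours, their construction refines towards the whole boundary.

Small volume fractions have been studied in specific models. For scalar models of martensite and for planar linear elasticity see \cite{Co,Zw,CZ,CDZ,CDMZ}. In particular, the law $\min\{\theta^2,\theta^{2/3}\epsilon^{2/3}\}$ appears in \cite{CDZ}. The factor $|\log\theta|^{1/3}$ is known for ferromagnets near saturation \cite{KnM}; see also the interpolation inequalities in \cite{CO}. These works anticipate the first order laws above. The novelty here lies in the two-parameter laws for higher multiplicities and general symbols.

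Several of our tools are borrowed. We use Malgrange's division estimate \cite[Section 7.3]{Ho}, Wiener's argument for positive definite functions, and Rai\c{t}\u{a}'s potentials \cite{Ra}. The pair $\bL,\bL^*$ parallels the two hierarchies of wave cones in \cite{ADHR}. The proof of Proposition~\ref{prop:nik} draws on the scale-by-scale scheme of \cite{Gu} and on the use of the spectrum of $|f|^2$ in the high--low method \cite{GMW}.

\subsection{Outline of the article}
Section~\ref{sec:prelim} explains the quantities in \eqref{eq:T} and computes multiplicities for the model operators. In Section~\ref{sec:lower} we prove the lower bounds by limiting the rate at which the minority phase can concentrate across scales. Section~\ref{sec:upper} attains this rate with branched anisotropic lattices and completes the proofs.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
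Unless stated otherwise, the constants in $\lesssim$ and $\sim$ depend only on $\A(D),a,\Omega$ and $\eta$. We write $B_t$ for the closed ball of radius $t$ about $0$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The unitary Fourier transform of $h$ is $\hat h$, and $\spec h:=\supp\hat h$. An \emph{algebraic cone} is the common real zero set of a family of non-constant homogeneous polynomials.

Exchanging the wells if necessary, we assume $\lambda=\theta\le\frac12$. With $X=\{\chi=A\}$ we have, in $\Omega$,
\[
\chi=F_\lambda+fa,\qquad f:=\one_X-\theta\one_\Omega,\qquad \int_\Omega|\nabla\chi|=|a|\Per(X;\Omega).
\]

\subsection{The growth profile}
Fix a multiplicity sequence $\ell$ and a number $\rho\in(0,1]$, which will be the energy divided by $\theta^2$. Put
\[
N_j:=\rho^{\beta_{j-1}-\beta_j}\ \ (1\le j\le\kappa),\qquad N_{\kappa+1}:=\infty,\qquad
g(t):=\max_{0\le j\le\kappa}\rho^{\beta_j}t^j,\qquad R:=\frac{\theta\rho}\epsilon .
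\]
Let $Q_j:=\theta\rho^{\beta_j}R^j$. Then $Q_0=\theta$, and for $1\le j\le\kappa$
\begin{equation}\label{eq:Q}
Q_j=\frac{\theta R^j}{N_1\cdots N_j}=\Big(\frac\rho{T_j}\Big)^{j+\beta_j},\qquad \frac R{N_j}=\frac{Q_j}{Q_{j-1}} .
\end{equation}

\begin{lem}\label{lem:profile}
We have $\rho^{-1/(2\ell_1)}=N_1\le\dots\le N_\kappa$ and $g=1$ on $(0,N_1]$. For $1\le j\le\kappa$,
\[
g(N_j)=\rho N_j^{2\ell_j},\qquad
\rho t^{2\ell_{j+1}}\le g(t)=\frac{t^j}{N_1\cdots N_j}\quad\text{for }N_j\le t\le N_{j+1}.
\]
The ratio $\beta_j/j$ is non-decreasing in $j$. It equals $1/(2\ell_1)$ exactly when $\ell_j=\ell_1$.
\end{lem}

\begin{proof}
The increments $\alpha_j=\beta_j-\beta_{j-1}>0$ satisfy
\[
(2\ell_j-j+1)\alpha_j=1-\beta_{j-1},\qquad (2\ell_{j+1}-j)\alpha_{j+1}=(2\ell_j-j)\alpha_j\quad(j<\kappa).
\]
The second identity gives $\alpha_{j+1}\ge\alpha_j$, with equality exactly when $\ell_{j+1}=\ell_j$. This yields the ordering of the $N_j$, the formula for $g$ and the claim on $\beta_j/j$. The first identity gives $g(N_j)=\rho N_j^{2\ell_j}$.

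Finally consider $\rho t^{2\ell_{j+1}}/g(t)$ for $N_j\le t\le N_{j+1}$. If $j<\kappa$, it increases to the value $1$ at $N_{j+1}$. If $j=\kappa$, it is non-increasing and at most $1$ at $N_\kappa$.
\end{proof}

\subsection{Computation of the multiplicities for example operators}

\begin{lem}\label{lem:examples}
We have $\bL=\bL^*\in\F$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\{P=0\}$ is a finite union of lines, as is automatic for $d=2$. Then $\bL=(L,0,\dots,0)$.
\item[(b)] $m=1$. Then $L_j=1$ for $j\le\dim\{P=0\}$, and $L_j=0$ otherwise.
\item[(c)] $P(\xi)=\xi^lv$ with $v\ne0$ and $l_1\le\dots\le l_d$. Then $L_j=l_{j+1}+\dots+l_d$.
\end{enumerate}
Moreover, $\bL\in\F$ whenever $m=2$.
\end{lem}

\begin{proof}
In (a), some hyperplane contains none of the lines, so $L_2^*=0$. In (b), use a flag through $\{P=0\}$, and take for $Z$ a complement of this space.

In (c) we have $\ord(\xi)=\sum_{i:\xi_i=0}l_i$, so the flag $W_j=\vspan(e_1,\dots,e_j)$ realizes the stated sequence. Every non-zero vector in a generic $Z$ of dimension $d-j+1$ has at least $j$ non-zero coordinates. Hence $L_j^*\le l_{j+1}+\dots+l_d$.

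If $m=2$, then $Y=\{0\}\cup\{\ord=2\}=\{\nabla P=0\}$ is a linear space, and $P$ is invariant under translations in $Y$. So every maximal linear subspace of $\{P=0\}$ contains $Y$, which provides the flag.
\end{proof}

The higher order divergence has surjective symbol, hence constant rank. For monomial wells it falls under (c); see \cite[Section 2.2]{RRTT}.

\begin{lem}\label{lem:SV}
The operator \eqref{eq:SV} has constant rank. For $a\ne0$, the number $\ord(\xi)$ is the multiplicity of $\xi\cdot z$ as a factor of $a(z,\dots,z)$. In particular, $\{P=0\}$ contains only finitely many lines.
\end{lem}

\begin{proof}
The vectors $\xi_je_i-\xi_ie_j$ span $\xi^\perp$. So for $|\xi|\sim1$, the quantity $|\bA(\xi)M|$ is comparable to the norm of the restriction of $M(z,\dots,z)$ to $\xi^\perp$. The kernel corresponds to the forms divisible by $\xi\cdot z$, and its dimension does not depend on $\xi\neq0$.

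Choose orthonormal coordinates $z=(z_1,z')$ in which the given direction is $e_1$. Write $a(z,\dots,z)=z_1^lb(z)$ with $b(0,\cdot)\not\equiv0$. For small $h\perp e_1$, the restriction to $(e_1+h)^\perp$ is $(-h\cdot z')^lb(-h\cdot z',z')$. Thus $|P(e_1+h)|\sim|h|^l$, and $\ord(e_1)=l$ by homogeneity.
\end{proof}

\section{Lower Bound Scaling Results}\label{sec:lower}

Throughout this section $\chi$ satisfies $E_\epsilon(\chi)\le\theta^2\rho$ with $0<\rho\le\rho_0$, where $\rho_0=\rho_0(\A(D),a,\Omega)$ is small. It suffices to bound such $\rho$ from below. We work with the measure
\[
d\sigma:=\theta^{-2}|\hat\one_X|^2d\xi\le2\big(|\hat\one_\Omega|^2+\theta^{-2}|\hat f|^2\big)d\xi,\qquad G(t):=\sigma(B_t).
\]
The surface energy forces $G$ to reach the order $1/\theta$ by the frequency $R$. The elastic energy will prevent $G$ from growing faster than $g$.

\subsection{Coercivity and high frequency estimates}

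\begin{lem}\label{lem:coerc}
Let $\tilde P:=\sum_{|\alpha|\le m}|\partial^\alpha P|$. Then
\begin{equation}\label{eq:coerc}
|\hat f(0)|^2+\int_{\R^d}\frac{\tilde P(\xi)^2}{\langle\xi\rangle^{2m}}|\hat f|^2d\xi\lesssim\theta^2\rho .
\end{equation}
In particular, if $\cC$ is a closed cone with $\ord\le l$ on $\cC\setminus\{0\}$, then
\begin{equation}\label{eq:cone}
\theta^{-2}\int_{\cC}\langle\xi\rangle^{-2l}|\hat f|^2d\xi\le C_{\cC}\,\rho .
\end{equation}
\end{lem}

\begin{proof}
For scalar polynomials $p$ of degree at most $m$ and entire functions $h$ we have Malgrange's estimate
\[
\tilde p(0)^2|h(0)|^2\lesssim\int_{\{z\in\mathbb C^d:\,|z|\le1\}}|ph|^2 .
\]
Indeed, if $\tilde p(0)=1$, then $p$ has no zero on some circle $\{e^{is}z_0:s\in\R\}$ with $|z_0|\le\frac12$. By compactness the circle can be chosen so that $|p|\ge c(d,m)$ on it. Now use the maximum principle for $h$ and the mean value inequality for $|ph|^2$.

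For $u\in\mathcal D_{F_\lambda}$ let $r=fa-(u-F_\lambda)$. This field is supported in $\overline\Omega$, and $P\hat f=\bA\hat r$ on $\mathbb C^d$. Applying the estimate to each component of $P(\xi+\cdot)$ gives
\[
\tilde P(\xi)^2|\hat f(\xi)|^2\lesssim\langle\xi\rangle^{2m}\int_{|z|\le1}|\hat r(\xi+z)|^2dz .
\]
Since $\Omega$ is bounded, $|\hat r(z)|+\|\hat r(\cdot+z)\|_{L^2(\R^d)}\lesssim\|r\|_2$ for $|z|\le1$. Also $\tilde P\gtrsim1$, because some $m$-th derivative of $P$ is a non-zero constant. This proves \eqref{eq:coerc}. By homogeneity and compactness, $\tilde P\ge c_{\cC}\langle\xi\rangle^{m-l}$ on $\cC$, which gives \eqref{eq:cone}.
\end{proof}

For a bounded set $S$ of finite perimeter, averaging $\|\one_S(\cdot+h)-\one_S\|_2^2\le|h|\Per(S)$ over $|h|\le1/t$ gives the standard bound
\begin{equation}\label{eq:high}
\int_{|\xi|>t}|\hat\one_S|^2d\xi\lesssim t^{-1}\Per(S).
\end{equation}

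\begin{lem}\label{lem:top}
There is a constant $C\ge1$ such that $t_*:=CR$ satisfies $t_*\ge\rho^{-1/(2L)}$ and $G(t_*)\gtrsim1/\theta$.
\end{lem}

\begin{proof}
By \eqref{eq:coerc}, $\big||X|-\theta|\Omega|\big|\lesssim\theta\rho^{1/2}$. Hence $|X|\sim\theta$ and $\|f\|_2^2\ge|X|/4\gtrsim\theta$. The trace inequality in $BV$ gives $\Per(X)\lesssim\Per(X;\Omega)+|X|\lesssim\theta(R+1)$. So for $t=C'(R+1)$ with $C'$ large, \eqref{eq:high} yields both $G(t)\gtrsim1/\theta$ and $\int_{B_t}|\hat f|^2\gtrsim\theta$.

The last bound and \eqref{eq:cone} with $\cC=\R^d$ imply $\rho t^{2L}\gtrsim1$. For small $\rho_0$ this gives $R\gtrsim\rho^{-1/(2L)}\geq 1$, and the claim follows.
\end{proof}

\subsection{Growth estimates by slicing}
We now use that $\one_X\geq 0$. For every parallelepiped $\Pi$ centred at $0$ and every $\zeta\in\R^d$,
\begin{equation}\label{eq:wiener}
\sigma(\zeta+\Pi)\le4^d\sigma(\Pi).
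\end{equation}
To prove this, reduce to $\Pi=[-1,1]^d$ by a linear map and let $\psi(\xi)=\prod_i(1-|\xi_i|)_+$. Both $\psi$ and $\sigma$ have non-negative Fourier transform, so $\int\psi(\cdot-\zeta)\,d\sigma\le\int\psi\,d\sigma\le\sigma(\Pi)$. Moreover $\psi\ge2^{-d}$ on $\frac12\Pi$, and $2^d$ translates of $\frac12\Pi$ cover $\Pi$. In particular, $G(2t)\lesssim G(t)$.

\begin{lem}\label{lem:slice}
Let $1\le j\le d-1$. There is a closed cone $\cC$ on which $\ord\le L^*_{j+1}$ such that for $1\le s\le t$
\begin{equation}\label{eq:slice}
G(t)\lesssim\Big(\frac ts\Big)^jG(s)+\int_{(\cC\cap B_{Ct})\setminus B_s}\Big(\frac t{|\xi|}\Big)^jd\sigma .
\end{equation}
\end{lem}

\begin{proof}
Choose coordinates $\xi=(\xi',\xi'')\in\R^j\times\R^{d-j}$ such that $\ord\le L_{j+1}^*$ on $\{\xi'=0\}$. By upper semicontinuity the same holds on $\cC=\{|\xi'|\le2\delta|\xi''|\}$ for some $\delta\in(0,1)$. For matrices $S\in\R^{j\times(d-j)}$ with $|S|\le\delta$ consider
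\[
\Pi_S=\{\xi:\ |\xi'-S\xi''|_\infty\le s,\ |\xi''|_\infty\le t\}\subset B_{Cs}\cup(\cC\cap B_{Ct}).
\]
The ball $B_t$ is covered by $C(t/s)^j$ translates of $\Pi_S$, so $G(t)\lesssim(t/s)^j\sigma(\Pi_S)$ by \eqref{eq:wiener}. For $\xi\in\cC$, the set of $S$ with $\xi\in\Pi_S$ has measure $\lesssim(s/|\xi|)^j$. Average over $S$ and use $G(Cs)\lesssim G(s)$.
\end{proof}

\subsection{Growth estimates near algebraic cones}
To replace $\bL^*$ by $\bL$ we need a Nikolskii inequality for non-negative functions. For an algebraic cone $V$ and $K\ge1$, let $\cN_V(K)$ be the best constant in
\[
\|\mu\|_2^2\le\cN_V(K)\|\mu\|_1^2\qquad\text{for }0\le\mu\in L^1(\R^d)\text{ with }\spec\mu\subset(V+B_1)\cap B_K .
\]
Since $|\hat\mu|\le\|\mu\|_1$, it is at most $|(V+B_1)\cap B_K|$.

\begin{prop}\label{prop:nik}
If $V$ contains no linear space of dimension $k+1$, then $\cN_V(K)\le C(V,\eta)K^{k+\eta}$ for every $\eta>0$. If $d=3$ and $k=1$, then $\cN_V(K)\le C(V)K$.
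\end{prop}

We use the following theorem of Kurdyka \cite{Ku}; see also \cite{KP}. \emph{There is $M=M(d)$ such that every bounded semialgebraic subset of $\R^d$ is a finite union of sets $S$ with this property: any $\xi,\xi'\in S$ are joined in $S$ by a rectifiable curve of length at most $M|\xi-\xi'|$.}

\begin{lem}\label{lem:flat}
Let $V$ be an algebraic cone strictly contained in a linear space $Y$. Let a number $\delta_v\in(0,1)$ be given for each unit vector $v\in Y$. Then there are unit vectors $v_1,\dots,v_I\in Y$ such that every $\mu\in L^2$ with compact spectrum in $V+B_1$ splits as $\mu=\sum_{i=1}^I\mu_i$, where the $\hat\mu_i$ are restrictions of $\hat\mu$ to disjoint sets and
\[
\spec|\mu_i|^2\subset\{\xi:|\xi\cdot v_i|\le\delta_{v_i}|\xi|+4\}.
\]
\end{lem}

\begin{proof}
The set $V\cap B_1$ is a finite union of semialgebraic $C^1$ manifolds of dimension less than $\dim Y$. Each of their tangent spaces is orthogonal to a unit vector of $Y$. Cover the unit sphere of $Y$ by finitely many balls with centres $v$ and radii $\delta_v/M$. Each manifold is then covered by finitely many semialgebraic subsets, on each of which the tangential part of one centre $v$ has length at most $\delta_v/M$.

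Apply Kurdyka's theorem to these subsets and integrate along the curves. We obtain $V\cap B_1=\bigcup_{i=1}^IS_i$ with $|(\xi-\xi')\cdot v_i|\le\delta_{v_i}|\xi-\xi'|$ for $\xi,\xi'\in S_i$. For large $t$ the sets $t\overline{S_i}+B_1$ cover $\spec\mu$. Make them disjoint and restrict $\hat\mu$ to them. The spectrum of $|\mu_i|^2$ lies in $t(\overline{S_i}-\overline{S_i})+B_2$, which gives the claim.
\end{proof}

In the rest of this subsection, implicit constants depend only on $d$. Fix an even probability density $w\sim\langle x\rangle^{-d-1}$ with $\spec w\subset B_{1/2}$. One is obtained by convolving $\langle x\rangle^{-d-1}$ with an even, non-negative, band-limited Schwartz function. With $w_t=t^dw(t\,\cdot)$ we have, for $t\le t'$ and $h\in L^2$,
\begin{equation}\label{eq:w}
w_t*w_{t'}\lesssim w_t,\qquad w_{t'}\lesssim(t'/t)^dw_t,\qquad |h|\lesssim|h|*w_t\ \text{ if }\spec h\subset B_t .
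\end{equation}
Let $\omega_t^v$ be the one-dimensional analogue of $w_t$, viewed as a probability measure on the line $\R v$. It satisfies the one-dimensional version of \eqref{eq:w}, where the spectral condition reads $|\xi\cdot v|\le t$.

Suppose that $0\le\mu\in L^2$ and $\spec\mu\subset(V+B_{t/2})\cap B_{Kt/2}$. Then $w_t(x-\cdot)\mu$ has spectrum in $(V+B_t)\cap B_{Kt}$. By scaling,
\begin{equation}\label{eq:loc}
t^{-d}\int w_t(x-y)^2\mu(y)^2dy\le\cN_V(K)\,(\mu*w_t)(x)^2\qquad\text{for all }x .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nik}]
\textbf{Step 1: Set-up of the induction.} We argue by induction on the dimension of $Y=\vspan V$. If $V=Y$, the volume bound suffices. Otherwise the induction hypothesis applies to $V_v=V\cap v^\perp$ for each unit vector $v\in Y$. Let $C_*=C_*(d)$ be the constant found in Step 2. Using the hypothesis with $\eta/2$, choose $J=J_v\ge2$ with $C_*^2\cN_{V_v}(J)\le J^{k+\eta}$. By compactness there is $\delta=\delta_v\in(0,1)$ with
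\begin{equation}\label{eq:delta}
\{\xi\in B_J:\ \dist(\xi,V)\le\delta,\ |\xi\cdot v|\le\delta J\}\subset V_v+B_{1/2}.
\end{equation}
Let $\mu$ be admissible for $\cN_V(K)$ and split it by Lemma~\ref{lem:flat}. Fix one piece $\mu_i$, with its parameters $v,J,\delta$. For $t\ge t_0:=8/\delta$ put
\[
\phi_t:=w_t*\omega^v_{\delta t},\qquad h_t:=(|\mu_i|^2*\phi_t)^{1/2}.
\]
The spectrum of $|\mu_i|^2*w_t$ lies in $\{|\xi\cdot v|\le\delta t\}$, so $|\mu_i|^2*w_t\lesssim h_t^2$. We claim that
\begin{equation}\label{eq:h}
h_t\lesssim h_t*\phi_t,\qquad h_{Jt}^2*w_t\lesssim h_t^2,\qquad h_t*w_t*\phi_{Jt}\lesssim h_t .
\end{equation}
For the first bound, note that $\phi_t$, and hence $h_t$, changes by a bounded factor under translation by $y+sv$ with $|y|\le1/t$ and $|s|\le1/(\delta t)$. The other two follow from $\phi_t*\phi_{Jt}\lesssim\phi_t$, $\phi_t*w_t\lesssim\phi_t$ and Jensen's inequality.

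\textbf{Step 2: Descending by one scale.} By \eqref{eq:delta}, the function $\mu'=\mu*\phi_{Jt}\ge0$ has spectrum in $(V_v+B_{t/2})\cap B_{Jt/2}$. We use \eqref{eq:h}, the Cauchy--Schwarz inequality in $y$, the bound $t^{-d}w_t^2\lesssim w_t$, and \eqref{eq:loc}:
\begin{align*}
\int h_{Jt}\mu&\lesssim\int h_{Jt}\mu'\sim\iint t^{-d}w_t(x-y)^2h_{Jt}(y)\mu'(y)\,dy\,dx\\
&\lesssim\cN_{V_v}(J)^{1/2}\int(h_{Jt}^2*w_t)^{1/2}\,(\mu'*w_t)\lesssim\cN_{V_v}(J)^{1/2}\int h_t\mu .
\end{align*}
The total constant depends only on $d$, and we call it $C_*$. Hence $\int h_{Jt}\mu\le J^{(k+\eta)/2}\int h_t\mu$.

\textbf{Step 3: Iteration.} Let $p\ge0$ be the least integer with $t=J^pt_0\ge K$. Then $|\mu_i|\lesssim|\mu_i|*w_t\lesssim h_t$, and therefore
\[
\|\mu_i\|_2^2=\int\overline{\mu_i}\,\mu\lesssim\int h_t\mu\le(JK)^{\frac{k+\eta}2}\int h_{t_0}\mu
\lesssim(JK)^{\frac{k+\eta}2}t_0^{d/2}\|\mu_i\|_2\|\mu\|_1 .
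\]
Summing the resulting bounds for $\|\mu_i\|_2^2$ proves the first assertion.

\textbf{Step 4: The case $d=3$, $k=1$.} Take $Y=\R^3$. Each $V\cap v^\perp$ contains only finitely many lines, so there is a unit vector $v'$ with $V\cap v^\perp\cap v'^\perp=\{0\}$. For small $\delta_v$ the set
\[
\{\xi\in V+B_1:\ |\xi\cdot v|\le\delta_v|\xi|+4,\ |\xi\cdot v'|\le1\}
\]
is then bounded. Split $\mu$ by Lemma~\ref{lem:flat}, and let $v=v_i$. The above set contains $\spec|\mu_i|^2\cap\spec(\mu*\omega_1^{v'})$. Since $\mu\lesssim\mu*\omega^{v'}_K\lesssim K\mu*\omega_1^{v'}$, the Cauchy--Schwarz inequality and Plancherel's identity give
\[
\|\mu_i\|_2^4\le\|\mu\|_1\int|\mu_i|^2\mu\lesssim K\|\mu\|_1\int|\mu_i|^2(\mu*\omega_1^{v'})\le C(V)K\|\mu\|_1^2\|\mu_i\|_2^2 .\qedhere
\]
\end{proof}

The spectrum of $\one_X$ is not confined to a neighbourhood of $V$. The next lemma corrects for this while preserving positivity.

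\begin{lem}\label{lem:step}
For every algebraic cone $V$ and all $K,t\ge1$,
\[
G(Kt)\le C(d)\,\cN_V(K)\Big(G(t)+K^{2d}\sigma\big(B_{Kt}\setminus(V+B_{t/2})\big)\Big).
\]
\end{lem}

\begin{proof}
Let $\mu=\theta^{-1}\one_X*w_{Kt}$. By the doubling property, $G(Kt)\lesssim\|\mu\|_2^2$. Let $\hat b$ be the restriction of $\hat\mu$ to the complement of $V+B_{t/2}$. Then $b$ is real and $\|b\|_2^2\le\sigma(B_{Kt}\setminus(V+B_{t/2}))$. By \eqref{eq:w}, $|b|\le\tilde b:=CK^d|b|*w_t$.

The function $\mu'=\mu-b+\tilde b\ge\mu\ge0$ has spectrum in $(V+B_{t/2})\cap B_{Kt/2}$, and $b*w_t=0$. Integrating \eqref{eq:loc} in $x$ gives
\[
\|\mu\|_2^2\le\|\mu'\|_2^2\lesssim\cN_V(K)\|\mu'*w_t\|_2^2\lesssim\cN_V(K)\big(G(t)+K^{2d}\|b\|_2^2\big).\qedhere
\]
\end{proof}

The error set lies in the cone $\{\dist(\xi,V)\ge|\xi|/(2K)\}$ and outside $B_{t/2}$. So if $\ord\le l$ off $V$, then \eqref{eq:cone} and \eqref{eq:high} give
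\begin{equation}\label{eq:err}
\sigma\big(B_{Kt}\setminus(V+B_{t/2})\big)\le C_K(t^{-1}+\rho t^{2l}).
\end{equation}
Here $C_K$ also depends on $V,\A(D),a,\Omega$, and it is bounded for bounded $K$.

\subsection{Proof of the lower bounds}

\begin{prop}\label{prop:growth}
Let either $\ell=\bL^*$ and $\eta=0$, or $\ell=\bL$ and $\eta\in(0,1)$. Then $G(t)\lesssim g(t)^{1+\eta}$ for $t\ge1$. If $\ell=\bL^*$ is critical, then in addition
\begin{equation}\label{eq:log}
G(t)\lesssim\frac{\rho t^\kappa}{1+\log(t/N_\kappa)}\qquad\text{for }t\ge N_\kappa .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Comparing two scales.} We claim that for $1\le j\le d-1$ and $1\le s\le t$
\begin{equation}\label{eq:key}
G(t)\lesssim\Big(\frac ts\Big)^{j+\eta}\big(1+G(s)+\rho s^{2\ell_{j+1}}\big)+\rho t^{2\ell_{j+1}} .
\end{equation}
For $\ell=\bL^*$ we use \eqref{eq:slice}. The term $|\hat\one_\Omega|^2$ contributes at most $C(t/s)^j$ to the integral. By \eqref{eq:cone}, the term $\theta^{-2}|\hat f|^2$ contributes at most $C\rho\max_{s\le r\le Ct}(t/r)^jr^{2\ell_{j+1}}$, and the maximum is attained at an endpoint.

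For $\ell=\bL$, the algebraic cone $V=\{0\}\cup\{\ord>L_{j+1}\}$ contains no linear space of dimension $j+1$. Use Proposition~\ref{prop:nik} with $\eta/2$ and fix $K$ large. Lemma~\ref{lem:step} and \eqref{eq:err} then give
\[
G(Kr)\le K^{j+\eta}G(r)+C(1+\rho r^{2\ell_{j+1}})\qquad\text{for }r\ge1 .
\]
Iterate this from $r=s$. As $j+\eta$ is not an integer, each geometric sum which arises is dominated by its first or last term. This gives \eqref{eq:key}.

\textbf{Step 2: Following the profile.} For $t\le N_1$, \eqref{eq:cone} gives $G(t)\lesssim1+\rho t^{2L}\lesssim1$. Suppose that $G(N_j)\lesssim g(N_j)^{1+\eta}$, and let $N_j\le t\le N_{j+1}$. Then \eqref{eq:key} with $s=N_j$ and Lemma~\ref{lem:profile} give
\[
G(t)\lesssim(t/N_j)^{j+\eta}g(N_j)^{1+\eta}+g(t)\lesssim g(t)^{1+\eta}.
\]
Induction on $j\le\kappa$ proves the first assertion.

\textbf{Step 3: The logarithm.} Let $\ell=\bL^*$ be critical. Then $\kappa\ge2$, $g(t)=\rho t^\kappa$ for $t\ge N_\kappa$, and $N_\kappa^{-\kappa}\le\rho$. Integrate \eqref{eq:slice} with $j=\kappa-1$ and $s=N_\kappa$, and use \eqref{eq:cone} with $2l=\kappa$:
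\[
\int_{N_\kappa}^\infty\frac{G(t)}{t^\kappa}\frac{dt}t\lesssim\frac{G(N_\kappa)}{N_\kappa^\kappa}+\int_{\cC\setminus B_{N_\kappa}}|\xi|^{-\kappa}d\sigma\lesssim\rho .
\]
Since $2\ell_{\kappa+1}\le\kappa-1$, estimate \eqref{eq:key} with $j=\kappa$ gives $t^{-\kappa}G(t)\lesssim s^{-\kappa}(1+G(s))+\rho/s$ for $1\le s\le t$. Integrating over $s\in[N_\kappa,t]$ against $ds/s$ yields $t^{-\kappa}G(t)\log(t/N_\kappa)\lesssim\rho$. Together with Step 2 this is \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen} (i) and (ii)]
By Lemma~\ref{lem:top} and Proposition~\ref{prop:growth}, $\theta g(t_*)\gtrsim\theta^\eta$. As $t_*\ge N_1$, the maximum defining $g(t_*)$ is attained at some $j\ge1$. For this $j$ we get $Q_j\gtrsim\theta^\eta$, and \eqref{eq:Q} gives $\rho\gtrsim\theta^\eta T_j$. This finishes the proof unless $\ell$ is critical and $j=\kappa$, in which case $t_*\ge N_\kappa$.

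In that case, for (i), estimate \eqref{eq:log} gives $Q_\kappa\gtrsim1+\log_+(Q_\kappa/Q_{\kappa-1})$. In particular $Q_\kappa\gtrsim1$, and so
\[
Q_\kappa\gtrsim1+\log_+\frac1{Q_{\kappa-1}}+\log_+Q_\kappa\ge1+\log_+\frac{T_{\kappa-1}}\rho+\log_+\frac\rho{T_\kappa}\ge H .
\]
Since $\beta_\kappa=1$, this says $\rho\gtrsim H^{1/(\kappa+1)}T_\kappa$.

For (ii), we have $T_\kappa\lesssim\theta^{-\eta}\le\theta^{-1}$. By \eqref{eq:T} and the monotonicity of $\beta_j/j$, it follows that $T_{\kappa-1}/T_\kappa\le\theta^{-1}\max\{1,T_\kappa\}\lesssim\theta^{-2}$. Hence $H\lesssim\theta^{-\eta}$ and $\rho\gtrsim\theta^{2\eta}\T_\bL$. As $\eta$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Three dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:gen} (iii)]
If $\{P=0\}$ contains no plane, then $\bL=(L,0,0)\in\F$ and (ii) applies. Otherwise write $P(\xi)=P'(\xi)\prod_W(\xi\cdot n_W)^{l_W}$. Here $W=n_W^\perp$ runs over the finitely many planes in $\{P=0\}$, and $P'$ vanishes on no plane. Let $V$ be the union of $\{0\}$, $\{P'=0\}$ and the pairwise intersections of these planes. This is an algebraic cone which contains no plane.

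Let $L_W$ be the maximum of $\ord$ on $W\setminus\{0\}$. Let $g_W$ be the profile of $(L_W,l_W,0)\in\F$. Let $\bar g$ be the maximum of all $g_W$ and of the profile of $(L,0,0)\in\F$.

\textbf{Step 1: Slabs around one plane.} Choose coordinates with $W=e_3^\perp$ and $e_1\notin V$. Let $N_1\le N_2$ be the scales of $g_W$, so that $g_W(N_2)=N_2/N_1=\rho N_2^{2l_W}$. Put $S(h,t)=B_t\cap\{|\xi_3|\le h\}$. We claim that
\begin{equation}\label{eq:slab}
\sigma(S(t/N_2,t))\lesssim g_W(t)\qquad\text{for }t\ge N_2 .
\end{equation}
On $\{|\xi_3|\le1\}$ we have $\tilde P\gtrsim\langle\xi\rangle^{m-L_W}$, so $\sigma(S(1,CN_1))\lesssim1$ by \eqref{eq:coerc}. Next repeat the averaging of Lemma~\ref{lem:slice} with the parallelepipeds
\[
\{|\xi_1|\le N_2,\ |\xi_2-s\xi_1|\le N_1,\ |\xi_3|\le1\},\qquad|s|\le\delta .
\]
The set $S(1,N_2)$ is covered by $CN_2/N_1$ translates of each of them. Outside $B_{CN_1}$ they lie in a cone around $\R e_1$ on which $\ord\le l_W$. We obtain $\sigma(S(1,N_2))\lesssim N_2/N_1+\rho N_2^{2l_W}\lesssim g_W(N_2)$.

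For $t\ge N_2$ consider the tilted parallelepiped
\[
\Pi=\{|\xi_1|\le t,\ |\xi_2|\le N_2,\ |\xi_3-\xi_1/N_2|\le1\}.
\]
Its part with $|\xi_1|\le CN_2$ has measure $\lesssim g_W(N_2)$, by the last bound and \eqref{eq:wiener}. If $C$ is large and $\rho_0$ is small, the remaining part lies in a narrow cone around $\R e_1$ and satisfies $|\xi_3|\gtrsim|\xi|/N_2$. There $|P(\xi)|\gtrsim N_2^{-l_W}|\xi|^m$, so its measure is $\lesssim1+\rho N_2^{2l_W}$ by \eqref{eq:coerc}. Thus $\sigma(\Pi)\lesssim g_W(N_2)$. Since $C(t/N_2)^2$ translates of $\Pi$ cover $S(t/N_2,t)$, we get \eqref{eq:slab}.

\textbf{Step 2: The error term.} We show that $\sigma(B_{Kt}\setminus(V+B_{t/2}))\le C_K\bar g(t)$ for $t\geq1$. Split the cone $\{\dist(\xi,V)\ge|\xi|/(2K)\}$ into closed cones according to the nearest plane $W$. On the cone belonging to $W$, the polynomial $P/(\xi\cdot n_W)^{l_W}$ has no non-trivial zero. Consider the part of the error set in this cone, in the notation of Step 1.

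If $t\le N_2$, its measure is at most $C_K(1+\rho t^{2l_W})\le C_Kg_W(t)$ by \eqref{eq:cone}. If $t\ge N_2$, use \eqref{eq:slab} with $Kt$ in place of $t$ where $|\xi_3|\le Kt/N_2$. Elsewhere $|P(\xi)|\ge c_KN_2^{-l_W}|\xi|^m$, and \eqref{eq:coerc} bounds the measure by $C_Kg_W(N_2)\le C_Kg_W(t)$.

\textbf{Step 3: Conclusion.} For a fixed large $K$, Proposition~\ref{prop:nik} and Lemma~\ref{lem:step} now give $G(Kt)\le K^{1+\eta}G(t)+C\bar g(t)$. Let $t_1=\rho^{-1/(2L)}$. Then $G(t_1)\lesssim1$, and $\bar g(t)/t$ is non-decreasing for $t\ge t_1$. Iteration yields
\[
G(t)\lesssim(t/t_1)^\eta\,\bar g(t)\le\bar g(t)^{1+\eta}\qquad\text{for }t\ge t_1 .
\]
The proof of (ii) now gives $\rho\gtrsim\theta^{2\eta}\T_\ell$ for one of the sequences $\ell\in\F$ which define $\bar g$.
\end{proof}

\section{Upper Bound Constructions}\label{sec:upper}

Let $\A(D)$ have constant rank $r$, and let $\ell\in\F$. After a rotation, the flag realizing $\ell$ is $W_j=\vspan(e_1,\dots,e_j)$.

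We recall the potential from \cite{Ra}. The characteristic polynomial of $\bA(\xi)^T\bA(\xi)$ has the form $s^{n-r}\pi_\xi(s)$. Put $q(\xi)=\pi_\xi(0)$ and $\bK(\xi)=\pi_\xi(\bA(\xi)^T\bA(\xi))$. These are homogeneous polynomials of degree $m'=2mr$. For $\xi\ne0$ we have $q(\xi)\ne0$, and $\bK(\xi)$ is $q(\xi)$ times the orthogonal projection onto $\ker\bA(\xi)$. Hence $\bA\bK=0$. Moreover, $P_1:=qa-\bK a$ is a polynomial matrix times $P$. So it vanishes at each $\xi\neq0$ to order at least $\ord(\xi)$.

\subsection{Cell construction}
Let $1\le k\le d$, and let frequencies
\begin{equation}\label{eq:freq}
1\le\nu_1\le\dots\le\nu_k\le R,\qquad\nu_1\cdots\nu_k=\theta R^k
\end{equation}
be given. For now $R$ is a free parameter. The minority phase will consist of inclusions of width about $1/R$ and period $1/\nu_i$ in the directions $e_i$, $i\le k$. Let $\Gamma=\nu_1\Z\times\dots\times\nu_k\Z\times\{0\}\subset\R^d$. With $W_0=\{0\}$, write $\ell(\zeta)=\ell_j$ for $\zeta\in W_j\setminus W_{j-1}$, and put
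\[
b_\zeta:=\prod_{i=1}^k\Big(1+\frac{|\zeta_i|}R\Big)^{-1},\qquad
\Sigma:=\sum_{\zeta\in\Gamma\setminus\{0\}}b_\zeta^2\min\{|\zeta|,R\}^{-2\ell(\zeta)} .
\]

\begin{lem}[Unit cell]\label{lem:cell}
There is $J=J(\A(D))$ with the following property. Let $p_1,\dots,p_k\in C^\infty(\R^d;[0,1])$ and a real $\varphi\in C_c^\infty(B_1)$ have $C^J$ norms at most $M$. For $y\in\R^k$ let
\[
S=\Big\{x\in\R^d:\ \dist(x_i-y_i,\nu_i^{-1}\Z)<\frac{p_i(x)}{2R}\ \text{ for }i=1,\dots,k\Big\}.
\]
If $\nu_1\ge\nu_0(d,M)$, there is an $\A$-free field $u\in L^2(\R^d;\R^n)$ supported in $\supp\varphi$ such that
\[
\big\|u-\varphi\,(\one_S-\theta p_1\cdots p_k)\,a\big\|_2^2\le C_M\theta^2\Sigma,\qquad\Per(S;B_1)\le C_M\theta R .
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $M$, and only boundedly many derivatives are used.

\textbf{Step 1: Perimeter.} The boundary of $S$ lies in the hypersurfaces $\{x_i-y_i\pm p_i(x)/(2R)=z\}$ with $z\in\nu_i^{-1}\Z$. For large $R$ these are uniformly Lipschitz graphs over $e_i^\perp$, and $O(\nu_i)$ of them meet $B_1$. The conditions on the other coordinates confine $\partial S\cap B_1$ to a part of each graph with area $\lesssim\prod_{i'\ne i}\nu_{i'}/R$. The total area is $\lesssim\theta R$.

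\textbf{Step 2: Fourier expansion.} Let $0\le p\le1$ and $\nu\le R$. The $\nu^{-1}$-periodic indicator function of $(-\frac p{2R},\frac p{2R})$ has the following coefficient at the frequency $z\in\nu\Z$:
\[
\frac\nu R\,p\int_{-1/2}^{1/2}e^{2\pi izps/R}ds=\frac\nu R\cdot\frac R{2\pi iz}\big(e^{\pi izp/R}-e^{-\pi izp/R}\big).
\]
Expand each of the $k$ factors of $\one_S$ in this way. Use the left expression for $|z|\le R$ and the right one for $|z|>R$. The zero mode is $\theta p_1\cdots p_k$. Group the other modes $\zeta$ according to the set $I=\{i\le k:|\zeta_i|\le R\}$. Each rectangular partial sum of $\varphi(\one_S-\theta p_1\cdots p_k)$ then becomes a sum of boundedly many averages, over parameters $|s_i|\le\frac12$, of finite sums
\begin{equation}\label{eq:piece}
\tilde\varphi\sum_{\zeta\in\Gamma\setminus\{0\}}c_\zeta E_\zeta,\qquad
E_\zeta:=e^{2\pi i\zeta\cdot\Psi},\qquad\Psi(x):=x+\frac1R\sum_{i=1}^ks_ip_i(x)e_i .
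\end{equation}
Here $\tilde\varphi=\varphi\prod_{i\in I}p_i$, and the $c_\zeta$ are constants with $|c_\zeta|\lesssim\theta b_\zeta$.

For large $\nu_0$ we have $|\nabla\Psi-\mathrm{Id}|\le\frac12$. For amplitudes $h_\zeta\in C_c^\infty(B_1)$, change variables by $\Psi$ and integrate by parts. This bounds $|\int h_\zeta E_\zeta\overline{h_{\zeta'}E_{\zeta'}}|$ by $C\langle\zeta-\zeta'\rangle^{-d-1}\|h_\zeta\|_{C^{d+1}}\|h_{\zeta'}\|_{C^{d+1}}$. Since $\Gamma$ is $1$-separated, Schur's test gives
\begin{equation}\label{eq:bessel}
\Big\|\sum_\zeta h_\zeta E_\zeta\Big\|_2^2\lesssim\sum_\zeta\|h_\zeta\|_{C^{d+1}}^2 .
\end{equation}
In particular the partial sums are bounded in $L^2$. They converge off the graphs of Step 1, hence weakly in $L^2$. The $\A$-free fields supported in $\supp\varphi$ form a weakly closed linear space which is stable under taking real parts. So it suffices to approximate $a$ times \eqref{eq:piece}, with uniform bounds.

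\textbf{Step 3: Potentials.} The operator $h\mapsto\overline{E_\zeta}\,q(-i\nabla)(hE_\zeta)$ equals $q^0+q^1$. Here $q^0$ is multiplication by $q(2\pi\nabla\Psi^T\zeta)$, which has size $\sim|\zeta|^{m'}$. The remainder $q^1$ is a differential operator whose coefficients, together with their derivatives, are $O(|\zeta|^{m'-1})$. Put
\[
h_\zeta:=(q^0)^{-1}\sum_{j=0}^{m-1}\big(-q^1(q^0)^{-1}\big)^j\tilde\varphi .
\]
This function is supported in $\supp\varphi$, and
\[
\|h_\zeta\|_{C^{m'+d+1}}\lesssim|\zeta|^{-m'},\qquad\|(q^0+q^1)h_\zeta-\tilde\varphi\|_{C^{d+1}}\lesssim|\zeta|^{-m}.
\]
Let $\vartheta=2\pi\zeta\cdot(\Psi-x)$, so that $\|\vartheta\|_{C^J}\lesssim|\zeta|/R$. By Leibniz' rule and the vanishing of $P_1$ at $\zeta$,
\[
\overline{E_\zeta}\,P_1(-i\nabla)(h_\zeta E_\zeta)=\sum_{\ell(\zeta)\le|\alpha|\le m'}\frac{(\partial^\alpha P_1)(2\pi\zeta)}{\alpha!}\,e^{-i\vartheta}(-i\nabla)^\alpha(h_\zeta e^{i\vartheta}).
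\]
The $C^{d+1}$ norm of each summand is $\lesssim|\zeta|^{-|\alpha|}(1+|\zeta|/R)^{|\alpha|}\lesssim\min\{|\zeta|,R\}^{-\ell(\zeta)}$.

The field $\sum_\zeta c_\zeta\bK(-i\nabla)(h_\zeta E_\zeta a)$ is $\A$-free and depends continuously on the $s_i$. Since $\bK a=qa-P_1$ and $\ell(\zeta)\le m$, estimate \eqref{eq:bessel} shows that its squared distance from $a$ times \eqref{eq:piece} is $\lesssim\theta^2\Sigma$.
\end{proof}

\subsection{Branching}

\begin{prop}\label{prop:branch}
For frequencies as in \eqref{eq:freq} and $\nu_{k+1}:=R$,
\begin{equation}\label{eq:upper}
\E(\epsilon,\lambda)\lesssim\theta^2\sum_{j=1}^k\frac1{\nu_1\cdots\nu_j}\Big(\nu_j^{j-2\ell_j}+\int_{\nu_j}^{\nu_{j+1}}t^{j-2\ell_j}\frac{dt}t\Big)+\epsilon\theta R .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: The phase indicator.} Let $\Delta\in C^\infty(\Omega;(0,1])$ be a regularized distance \cite[Chapter VI]{St}, so that $\Delta\sim\dist(\cdot,\partial\Omega)$ and $|\partial^\alpha\Delta|\le C_\alpha\Delta^{1-|\alpha|}$. Since $\Omega$ is Lipschitz, $|\{\Delta\le\delta\}|\lesssim\delta$ for all $\delta>0$. Fix $\gamma\in C^\infty(\R;[0,1])$ with $\gamma=0$ on $(-\infty,\frac14]$ and $\gamma=1$ on $[\frac34,\infty)$. With a large constant $C_0$, and for $s\in\Z$, define
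\[
\tau=-\Big(1-\frac1{4\ell_1}\Big)\log_2\Delta,\qquad\gamma_s=\gamma(\tau-s),\qquad
\delta_*=\Big(\frac{C_0}{\nu_1}\Big)^{4\ell_1},\qquad\psi=\gamma(\Delta/\delta_*).
\]
Let $X_s$ be the set of $x\in\Omega$ such that for every $i\le k$
\[
\dist(2^sx_i,\nu_i^{-1}\Z)<\frac{\psi\,(1-\gamma_s/2)}{2R}
\qquad\text{or}\qquad
\dist\big(2^sx_i,\nu_i^{-1}(\Z+\tfrac12)\big)<\frac{\psi\,\gamma_s/2}{2R}.
\]
The two alternatives exclude each other, because the radii add up to $\psi/(2R)\le1/(2\nu_i)$. Where $|\tau-s-1|\le\frac14$ we have $\gamma_s=1$ and $\gamma_{s+1}=0$, so $X_s$ and $X_{s+1}$ agree. We may therefore define $X$ to equal $X_s$ on $\{s-\frac14\le\tau\le s+\frac54\}$. Towards the boundary, new inclusions grow between the old ones, and in the last layer all of them taper off.

\textbf{Step 2: The field.} Cover $\Omega$ by Whitney balls $U$ with centres $x_U$, radii $r_U=c\Delta(x_U)$ and bounded overlap. Choose $c$ so small that $2U\subset\Omega$ and that $\tau$ oscillates by at most $\frac14$ on $2U$. Let $(\varphi_U)$ be a subordinate partition of unity with $|\partial^\alpha\varphi_U|\le C_\alpha r_U^{-|\alpha|}$. On $U$ we have $X=X_s$ with $s=\lfloor\tau(x_U)\rfloor$.

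Rescale $U$ to the unit ball. Then $X$ becomes a disjoint union of $2^k$ sets as in Lemma~\ref{lem:cell}, with all frequencies multiplied by $z_U:=2^sr_U\sim\Delta(x_U)^{1/(4\ell_1)}$. Each $p_i$ is $\psi(1-\gamma_s/2)$ or $\psi\gamma_s/2$, cut off smoothly between $U$ and $2U$. After rescaling, their $C^J$ norms are bounded independently of $U$ and $\delta_*$. On $U$, the $2^k$ products $p_1\cdots p_k$ add up to $\psi^k$.

If $\psi\equiv0$ on $U$, put $u_U=0$. Otherwise $z_U\nu_1\gtrsim C_0$, so the lemma applies once $C_0$ is large. It gives an $\A$-free field $u_U$ supported in $U$ with
\[
\|u_U-\varphi_U(\one_X-\theta\psi^k)a\|_2^2\lesssim r_U^d\,z_U^{-2\ell_1}\theta^2\Sigma,\qquad
\Per(X;U)\lesssim r_U^{d-1}z_U\,\theta R .
\]
The finite sum $u=F_\lambda+\sum_Uu_U$ belongs to $\mathcal D_{F_\lambda}$. Testing $\chi=B+\one_Xa$ with it gives
\begin{align*}
E_\epsilon(\chi)&\lesssim\theta^2\Sigma\int_\Omega\Delta^{-\frac12}dx+\theta^2|\{\Delta\le\delta_*\}|+\epsilon\theta R\int_\Omega\Delta^{-1+\frac1{4\ell_1}}dx\\
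&\lesssim\theta^2\big(\Sigma+\nu_1^{-2\ell_1}\big)+\epsilon\theta R .
\end{align*}

\textbf{Step 3: The lattice sum.} Points of $\Gamma$ with $\nu_j\le|\zeta|<\nu_{j+1}$ lie in $W_j$, so $\ell(\zeta)\ge\ell_j$. For $t\ge\nu_j$, the set $\Gamma\cap W_j\cap B_t$ has $\lesssim t^j/(\nu_1\cdots\nu_j)$ elements. Dyadic summation bounds the contribution of these points to $\Sigma$ by a multiple of the $j$-th summand in \eqref{eq:upper}. The points with $|\zeta|\ge R$ contribute at most $R^{-2\ell_k}\sum_\zeta b_\zeta^2\lesssim R^{k-2\ell_k}/(\nu_1\cdots\nu_k)$, which is controlled by the $k$-th summand. Finally, $\nu_1^{-2\ell_1}$ is part of the first summand.
\end{proof}

\subsection{Choice of the frequencies and proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:gen} (iv)]
The choice $\chi\equiv B$, $u\equiv F_\lambda$ gives $\E\lesssim\theta^2$. So let $\rho:=\T_\ell<1$, and define $N_j,R,Q_j$ as in Section~\ref{sec:prelim}. Then $\epsilon\theta R=\theta^2\rho$. It remains to choose frequencies for which each summand in \eqref{eq:upper} is $\lesssim\rho$. By Lemma~\ref{lem:profile}, this holds for the $j$-th summand whenever $2\ell_j>j$ and $\nu_i=N_i$ for $i\le j$. Note that $2\ell_j>j$ for all $j<\kappa$.

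Let $j_0$ be the first index at which the minimum defining $\T_\ell$ is attained. By \eqref{eq:Q} we have $Q_{j_0-1}<1\le Q_{j_0}$, and so $R>N_{j_0}$.

\emph{Case 1: $2\ell_{j_0}>j_0$.} Then $Q_{j_0}=1$. So $k=j_0$ and $\nu_j=N_j$ satisfy \eqref{eq:freq}, and we are done.

In the remaining cases $j_0=\kappa=2\ell_\kappa$, $N_1\cdots N_\kappa=1/\rho$ and $Q_\kappa=H$. We take $\nu_j=N_j$ for $j<\kappa$.

\emph{Case 2: $\ell$ is critical.} Let $k=\kappa$ and $\nu_\kappa=HN_\kappa$. Since $\rho\ge T_\kappa$,
\[
1<R/\nu_\kappa=1/Q_{\kappa-1}\le(T_{\kappa-1}/T_\kappa)^\kappa .
\]
Thus \eqref{eq:freq} holds, and the last summand is $\rho H^{-1}(1+\log(R/\nu_\kappa))\lesssim\rho$.

\emph{Case 3: $\ell_{\kappa+1}=\ell_\kappa$.} Here $H=1$. Let $k=\kappa+1$ and $\nu_\kappa=\nu_{\kappa+1}=(RN_\kappa)^{1/2}$. Then $\nu_1\cdots\nu_k=R/\rho=\theta R^k$, so \eqref{eq:freq} holds. The last two summands are $(\nu_1\cdots\nu_\kappa)^{-1}\le\rho$ and $R/(\nu_1\cdots\nu_k)=\rho$.
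\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SV}]
By Lemmas~\ref{lem:examples} and~\ref{lem:SV}, the operator has constant rank and $\bL=\bL^*=(L,0,\dots,0)\in\F$. Hence $\kappa=1$, $\beta_1=\frac1{2L}$ and $\T_\bL=(\epsilon/\theta^2)^{2L/(2L+1)}$. Apply Theorem~\ref{thm:gen} (i) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
(a) Let $\ell$ have exactly $k$ entries equal to $\ell_1=L$. By Lemma~\ref{lem:profile}, the $T_j$ with $j>k$ contain a power of $\epsilon$ smaller than $\frac{2L}{2L+1}$, so they play no role as $\epsilon\to0$. For $j\le\min\{k,2L\}$,
\[
\theta^2T_j=\theta^{1-\frac{2L-j}{j(2L+1)}}\epsilon^{\frac{2L}{2L+1}} .
\]
A non-trivial factor $H$ is attached to one of these terms only if $k=2L$, and then $H\sim|\log\theta|$. Therefore $\lim_{\epsilon\to0}\epsilon^{-2L/(2L+1)}\theta^2\T_\ell\sim\Theta$. Now apply Theorem~\ref{thm:gen} (ii), and apply (iv) to $(L,\dots,L,0,\dots,0)\in\F$ with $k$ non-zero entries.

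If $L^*_{k+1}<L$, then $\bL^*$ also has exactly $k$ entries equal to $L$. If $k>2L$, it has more than $2L$ such entries. In both cases (i) gives the lower bound with $\eta=0$. Since $L_d^*=0$, this covers $d\le3$ except for $d=3$, $k=1$.

In this last case $V=\{0\}\cup\{\ord=L\}$ contains no plane. Fix $\theta$ and suppose that $E_\epsilon(\chi)\le\theta^2\rho$ with $\rho\le T_1$. Then $N_1\ge T_1^{-1/(2L)}\to\infty$ as $\epsilon\to0$, while $K:=t_*/N_1=CQ_1/\theta$ stays in $[1,C/\theta]$. Combine Lemmas~\ref{lem:top} and~\ref{lem:step}, the second part of Proposition~\ref{prop:nik}, and \eqref{eq:err} with $l=L-1$. This gives
\[
\theta^{-1}\lesssim G(KN_1)\lesssim K\big(1+C_\theta N_1^{-1}\big).
\]
For small $\epsilon$ we conclude $Q_1\gtrsim1$, that is $\rho\gtrsim T_1$, with a constant independent of $\theta$.

(b) If $\alpha<1+\frac1\kappa$, then $\T_\bL\ge\theta^{-\eta}$ for some $\eta\in(0,1)$, and (ii) gives $\E\gtrsim\theta^2$. The reverse bound is contained in (iv). If $\alpha>1+\frac1\kappa$, use (iv) with $(L_\kappa,\dots,L_\kappa,0,\dots,0)\in\F$, which has $\kappa$ non-zero entries. For this sequence $T_\kappa$ is a positive power of $\theta$, and $H\lesssim|\log\theta|$.
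\end{proof}

\begin{thebibliography}{CDMZ20}
\bibitem[ADHR19]{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem[CC15]{CC} A. Chan, S. Conti, Energy scaling and branched microstructures in a model for shape-memory alloys with $SO(2)$ invariance, \emph{Math. Models Methods Appl. Sci.} 25 (2015).
\bibitem[CO16]{CO} E. Cinti, F. Otto, Interpolation inequalities in pattern formation, \emph{J. Funct. Anal.} 271 (2016).
\bibitem[Con06]{Co} S. Conti, A lower bound for a variational model for pattern formation in shape-memory alloys, \emph{Contin. Mech. Thermodyn.} 17 (2006).
\bibitem[CDMZ20]{CDMZ} S. Conti, J. Diermeier, D. Melching, B. Zwicknagl, Energy scaling laws for geometrically linear elasticity models for microstructures in shape memory alloys, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020).
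\bibitem[CDZ17]{CDZ} S. Conti, J. Diermeier, B. Zwicknagl, Deformation concentration for martensitic microstructures in the limit of low volume fraction, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem[CM26]{CM} S. Conti, O. Misiats, Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains, arXiv:2611.04329.
\bibitem[CZ16]{CZ} S. Conti, B. Zwicknagl, Low volume-fraction microstructures in martensites and crystal plasticity, \emph{Math. Models Methods Appl. Sci.} 26 (2016).
\bibitem[Gut15]{Gu} L. Guth, A short proof of the multilinear Kakeya inequality, \emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015).
\bibitem[GMW24]{GMW} L. Guth, D. Maldague, H. Wang, Improved decoupling for the parabola, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem[Hor83]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
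\bibitem[KM11]{KnM} H. Kn\"upfer, C. B. Muratov, Domain structure of bulk ferromagnetic crystals in applied fields near saturation, \emph{J. Nonlinear Sci.} 21 (2011).
\bibitem[KM94]{KM} R. V. Kohn, S. M\"uller, Surface energy and microstructure in coherent phase transitions, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem[Kur92]{Ku} K. Kurdyka, On a subanalytic stratification satisfying a Whitney property with exponent 1, in \emph{Real Algebraic Geometry (Rennes, 1991)}, Lecture Notes in Math. 1524, Springer, 1992.
\bibitem[KP06]{KP} K. Kurdyka, A. Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, \emph{Adv. Stud. Pure Math.} 43 (2006).
\bibitem[PF25]{PF} N. Piemontese-Fischer, The energy scaling behavior of a class of incompatible two-well problems, arXiv:2512.12014.
\bibitem[Rai19]{Ra} B. Rai\c{t}\u{a}, Potentials for $\A$-quasiconvexity, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
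\bibitem[RRT22]{RRT} B. Rai\c{t}\u{a}, A. R\"uland, C. Tissot, On scaling properties for two-state problems and for a singularly perturbed $T_3$ structure, arXiv:2209.09309.
\bibitem[RRTT23]{RRTT} B. Rai\c{t}\u{a}, A. R\"uland, C. Tissot, A. Tribuzio, On scaling properties for a class of two-well problems for higher order homogeneous linear differential operators, arXiv:2306.14660.
\bibitem[Ste70]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem[Zwi14]{Zw} B. Zwicknagl, Microstructures in low-hysteresis shape memory alloys: scaling regimes and optimal needle shapes, \emph{Arch. Ration. Mech. Anal.} 213 (2014).
\end{thebibliography}

\end{document}
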